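\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\spex}{\mathrm{spex}}

\begin{document}

\title{The spectral radius of graphs without a given bipartite subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\geq3$ and $t\geq r-1$, and let $F$ be a bipartite graph with no
$K_{r,t+1}$ and with all degrees at most $r$ in one class. We prove that an
$F$-free graph of order $n$ has spectral radius at most
\[
\left(\frac{t-r+1}{1-\pi}+o(1)\right)^{1/r}n^{1-1/r},
\]
where $\pi$ is the Tur\'an density of the hypergraph formed by the copies of
$K_{r,r}$ in $F$. For a further large class of graphs we remove the factor
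$1-\pi$. These bounds unify and strengthen theorems of F\"uredi, of Nikiforov,
of Alon, Krivelevich and Sudakov, and of Sudakov and Tomon, and they are new
even for the number of edges. For two broad families of bipartite graphs they
show that the maximum spectral radius is $(1+o(1))n^{2/3}$ and the Tur\'an
number is $(1/2+o(1))n^{5/3}$.
\end{abstract}

\section{Introduction}

Which features of a graph $F$ govern the largest spectral radius $\mu(G)$ of a
graph $G$ that does not contain $F$? Set
\begin{align*}
\spex(n,F)&=\max\{\mu(G):|G|=n,\ F\nsubseteq G\},\\
\ex(n,F)&=\max\{e(G):|G|=n,\ F\nsubseteq G\}.
\end{align*}
The systematic study of the first function was proposed by Nikiforov
\cite{Nik10}, who called it a Brualdi-Solheid-Tur\'an type problem. Since the
spectral radius is at least the average degree,
\begin{equation}
\ex(n,F)\leq\frac n2\,\spex(n,F),\label{exspex}
\end{equation}
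and so every spectral upper bound is also a bound on the Tur\'an number.

If $F$ is not bipartite, its chromatic number determines $\spex(n,F)$
asymptotically \cite{Nik09}. For bipartite $F$ there is no such theorem. Paths
were settled in \cite{Nik10}, and the two conjectures made there, on even
cycles and on trees, were proved by Cioab\u a, Desai and Tait
\cite{CDT23,CDT24}; see \cite{BDT24,KLSWZ26} for later developments. In these
problems the spectral radius has order $\sqrt n$ and is produced by a few
dominating vertices. Here we turn to denser bipartite graphs, for which
dominating vertices are negligible and much less is known.

\subsubsection*{Complete bipartite graphs}

Improving a bound of Babai and Guiduli \cite{BaGu09}, Nikiforov \cite{Nik10z}
showed that for $t\geq r\geq3$,
\begin{equation}
\spex(n,K_{r,t})\leq\left((t-r+1)^{1/r}+o(1)\right)n^{1-1/r}.\label{zar}
\end{equation}
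The corresponding edge bound is due to F\"uredi \cite{Fur96}. By a construction
of Brown \cite{Bro66}, both are asymptotically exact for $K_{3,3}$. Among
bipartite graphs with $\spex(n,F)/\sqrt n\to\infty$, the asymptotics of
$\spex(n,F)$ or $\ex(n,F)$ seem to have been known only for $K_{3,3}$ and for
graphs that reduce to it by simple operations, such as attaching trees or
taking disjoint unions.

\subsubsection*{Graphs with bounded degrees in one class}

Call a bipartite graph $F$ with classes $A$ and $B$ \emph{$r$-bounded} if every
vertex of $B$ has degree at most $r$. Every bipartite graph is $r$-bounded for
some $r\geq3$. F\"uredi \cite{Fur91} and Alon, Krivelevich and Sudakov
\cite{AKS03} proved that $\ex(n,F)=O(n^{2-1/r})$ for $r$-bounded $F$, with
constants that grow with the order of $F$. Motivated by a conjecture of Conlon
and Lee \cite{CoLe21}, Conlon, Janzer and Lee \cite{CJL21} improved this to
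$o(n^{2-1/r})$ when $C_4\nsubseteq F$, and Sudakov and Tomon \cite{SuTo20} did
so whenever $K_{r,r}\nsubseteq F$. A theorem of Cai, Zeng and Zhang \cite{CZZ26}
turns an edge bound $O(n^{2-1/r})$, $r\geq3$, into a spectral bound
$O(n^{1-1/r})$, at the cost of a constant factor.

\subsubsection*{A common generalization}

We prove one inequality, valid for every bipartite graph, that contains
(\ref{zar}) and all these results on $r$-bounded graphs for $r\geq3$. Its
constant depends only on the largest $K_{r,t}$ in $F$ and on the way in which
the copies of $K_{r,r}$ in $F$ overlap. The rest of $F$, however large, has no
effect. In two broad cases we obtain exactly the constant of (\ref{zar}).

Here is an example of each case. Take three disjoint nonempty sets of any
sizes. Give three new common neighbors to every triple that meets all three
sets, and two new common neighbors to every other triple of their union.
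Alternatively, take any Steiner triple system, and give three new common
neighbors to every block and one to every other triple. For each of the
resulting graphs $F$ we obtain
\[
\spex(n,F)=(1+o(1))n^{2/3},\qquad\ex(n,F)=(1/2+o(1))n^{5/3}.
\]

The precise statements are in Section \ref{main} and the proofs are in Section
\ref{proofs}. We have not been able to reach the constant of (\ref{zar}) for
all $F$; this question is discussed in the last section.

\section{\label{main}Main results}

For a graph $G$ with vertex set $V$ we use the following notation:\medskip

- $\Gamma(u)$ is the neighborhood of a vertex $u$, $d(u)$ is its degree, and
$\Delta(G)$ is the maximum degree;

- $\Gamma(T)$ is the set of common neighbors of a set or tuple $T$ of vertices,
with $\Gamma(T)=V$ if $T$ is empty;

- $e(X,Y)=\sum_{y\in Y}|X\cap\Gamma(y)|$, where $X,Y\subset V$ need not be
disjoint.\medskip

An \emph{$r$-graph} is an $r$-uniform hypergraph. It is \emph{$r$-partite} if
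its vertices can be split into $r$ classes so that every edge meets every
class, and \emph{linear} if two distinct edges share at most one vertex. A
\emph{homomorphism} of $r$-graphs is a map of vertices that sends every edge
onto an edge. The \emph{Tur\'an density} $\pi(H)$ is the limit, as
$N\to\infty$, of the largest edge density of an $H$-free $r$-graph of order
$N$; we put $\pi(H)=0$ if $H$ has no edges. Always $\pi(H)<1$, and $\pi(H)=0$
for $r$-partite $H$ by a theorem of Erd\H os \cite{Erd64}.

Let $F$ be $r$-bounded with classes $A$ and $B$. For an $r$-set $S\subset A$,
let $m(S)$ be the number of its common neighbors in $F$. Let $H_i(F)$ be the
$r$-graph on $A$ whose edges are the sets $S$ with $m(S)\geq i$. Thus the edges
of $H_r(F)$ are the intersections of $A$ with the copies of $K_{r,r}$ in $F$.
In all asymptotic statements $F$ is fixed and $n\to\infty$.

\subsection{Lower bounds}

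The lower bounds come from known constructions. Brown's graphs \cite{Bro66}
show that
\begin{equation}
\ex(n,F)\geq(1/2-o(1))n^{5/3}\qquad\text{whenever }K_{3,3}\subset F.
\label{brown}
\end{equation}
More generally, the norm graphs of Alon, R\'onyai and Szab\'o \cite{ARS99} give
$\ex(n,F)\geq(1/2-o(1))n^{2-1/r}$ whenever $K_{r,(r-1)!+1}\subset F$. By
(\ref{exspex}), for such $F$ we have $\spex(n,F)\geq(1-o(1))n^{1-1/r}$.

\subsection{Upper bounds}

\begin{theorem}\label{th1}
Let $r\geq3$ and $t\geq r-1$, and let $F$ be an $r$-bounded bipartite graph
with $K_{r,t+1}\nsubseteq F$. Set
\[
\lambda=\min_{1\leq j\leq r-1}
\left(\frac{(t-r+1)(t-r+2)\cdots(t-r+j)}{1-\pi(H_r(F))}\right)^{1/j}.
\]
Then
\[
\spex(n,F)\leq\left(\lambda^{1/r}+o(1)\right)n^{1-1/r}.
\]
In particular, if $H_r(F)$ is $r$-partite, then
\begin{equation}
\spex(n,F)\leq\left((t-r+1)^{1/r}+o(1)\right)n^{1-1/r}.\label{sharp}
\end{equation}
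\end{theorem}

The choice $j=1$ gives the bound in the abstract. For $F=K_{r,t}$ we recover
(\ref{zar}). For $t=r-1$ we have $\lambda=0$, and we recover the theorem of
Sudakov and Tomon for $r\geq3$, in spectral form. Inequality (\ref{sharp})
applies, for instance, whenever all degrees in $A$ are less than $2r$, because
then the edges of $H_r(F)$ are disjoint.

The choice $j=r-1$ is useful when $H_r(F)$ is dense. An $r$-graph $H$ of order
$h\geq r$ satisfies $1-\pi(H)\geq1/\binom{h-1}{r-1}$ by a theorem of de Caen
\cite{deC83}. Hence every $F$ as in Theorem \ref{th1} with $|A|\geq r$
satisfies
\[
\spex(n,F)\leq\big((t-1)(|A|-1)+o(1)\big)^{1/r}n^{1-1/r},
\]
although $B$ may contain $t\binom{|A|}{r}$ vertices of degree $r$.

Linear hypergraphs can have Tur\'an density arbitrarily close to $1$. Our
second theorem shows that for them this costs nothing.

\begin{theorem}\label{th2}
Let $r\geq3$ and $t\geq r-1$, and let $F$ be an $r$-bounded bipartite graph
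with $K_{r,t+1}\nsubseteq F$. If $H_{r-1}(F)$ has a homomorphism to a linear
$r$-graph, then (\ref{sharp}) holds.
\end{theorem}

Taking $r=t=3$ in both theorems, and using (\ref{exspex}) and (\ref{brown}), we
obtain exact asymptotics.

\begin{corollary}
Let $F$ be a $3$-bounded bipartite graph that contains $K_{3,3}$ but not
$K_{3,4}$. If $H_3(F)$ is $3$-partite, or if $H_2(F)$ has a homomorphism to a
linear $3$-graph, then
\[
\spex(n,F)=(1+o(1))n^{2/3}\qquad\text{and}\qquad
\ex(n,F)=(1/2+o(1))n^{5/3}.
\]
\end{corollary}

Both theorems fail for $r=2$. Indeed, $C_6$ is $2$-bounded and contains no
$K_{2,2}$, while the star shows that $\spex(n,C_6)\geq\sqrt{n-1}$.

\section{\label{proofs}Proofs}

We first reduce the spectral problem to a problem about degrees. We then look
for an image of $A$ inside the common neighborhood of $r-1$ or $r-2$ vertices.
There every $r$-set automatically has $r-1$ or $r-2$ common neighbors, and only
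the sets $S$ with larger $m(S)$ need attention. Such an image does not yet give
a copy of $F$, since its $r$-sets share their common neighbors. The hypergraph
removal lemma produces another image in which they do not.

Several ingredients come from earlier work. The counting argument in Lemma
\ref{moment} follows the treatment of light and heavy sets in
\cite{CoLe21,Jan19,CJL21}. Applying convexity inside a common neighborhood is
F\"uredi's idea \cite{Fur96}. Linear hypergraphs were used for $r$-bounded
graphs in \cite{CJL21}, and the removal lemma in \cite{SuTo20}. To keep the
leading constant, we compare consecutive factorial moments of the numbers of
common neighbors, and use the $r$th moment to control exceptional $r$-sets.

\subsection{Some known facts}

A \emph{labelled copy} of an $r$-graph is an injective homomorphism from it.

\begin{fact}[Erd\H os and Simonovits \cite{ErSi83}]\label{super}
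For every $r$-graph $H$ of order $h$ and every $\alpha>\pi(H)$ there is
$\beta>0$ such that every $r$-graph of sufficiently large order $N$ with at
least $\alpha\binom Nr$ edges contains at least $\beta N^h$ labelled copies
of $H$.
\end{fact}

Next is the hypergraph removal lemma of Gowers \cite{Gow07} and of Nagle,
R\"odl, Schacht and Skokan \cite{NRS06,RoSk06}, in its partite form (see
\cite{Tao06}).

\begin{fact}\label{removal}
For all $h\geq r\geq2$ and $\eta>0$ there is $\delta>0$ with the following
property. Let $|A|=h$, let $U$ be a finite set, and let $E_S\subset U^S$ for
every $r$-set $S\subset A$. Suppose that at most $\delta|U|^h$ maps
$\varphi:A\to U$ satisfy $\varphi|_S\in E_S$ for all $S$. Then one can delete
at most $\eta|U|^r$ elements from each $E_S$ so that no such map remains.
\end{fact}

Given disjoint vertex sets $V_1,\ldots,V_r$ of an $r$-graph, their \emph{box}
is the family of $r$-sets with one vertex in each $V_i$. Its \emph{density} is
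the proportion of its members that are edges. The box is \emph{$\xi$-regular}
if replacing each $V_i$ by any subset of size at least $\xi|V_i|$ changes the
density by at most $\xi$. Both parts of the next fact can be found in the paper
of Kohayakawa, Nagle, R\"odl and Schacht \cite{KNRS10}.

\begin{fact}\label{weak}
(A) For all $r$, $R$ and $\xi>0$ there is $k_1$ such that every sufficiently
large $r$-graph has a partition into $k$ parts, $R\leq k\leq k_1$, with sizes
differing by at most one, in which all but at most $\xi\binom kr$ boxes are
$\xi$-regular.

(B) For every linear $r$-graph $L$ on $\{1,\ldots,l\}$ and every $\gamma>0$,
the following holds for all sufficiently small $\xi>0$. Let $V_1,\ldots,V_l$ be
sufficiently large disjoint vertex sets of an $r$-graph, all of whose boxes are
$\xi$-regular with density at least $\gamma$. Then there are at least
$\frac12\gamma^{e(L)}|V_1|\cdots|V_l|$ labelled copies of $L$.
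\end{fact}

\subsection{Lemmas used for both theorems}

Fix $r$, $t$ and $F$ as in the theorems, so that $m(S)\leq t$ for all $S$. We
may assume that $B\neq\emptyset$ and that \emph{every vertex of $B$ has degree
exactly $r$}. Indeed, we can raise smaller degrees by adding pendant vertices
to $A$. An $r$-set containing a new vertex has at most one common neighbor.
Since $t\geq r-1\geq2$, the bound $m(S)\leq t$ is preserved, and $H_{r-1}(F)$
and $H_r(F)$ only gain isolated vertices. Set $h=|A|\geq r$ and $q=|F|$.

From now on $S$ always denotes an $r$-set, and a \emph{$j$-tuple} is an ordered
tuple of $j$ distinct vertices. For a set $S$ of vertices of the host graph
$G$, let $f(S)=|\Gamma(S)|$. Write $(x)_j=x(x-1)\cdots(x-j+1)$. Note that
$S\subset\Gamma(T)$ for exactly $(f(S))_j$ of the $j$-tuples $T$.

\begin{lemma}\label{moment}
There is a constant $C=C(F)\geq1$ such that every $F$-free graph $G$ of order
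$n$ satisfies
\begin{align}
\sum_{S\subset X}(f(S))_j&\leq C\left(|X|^r+n^j\right),\label{mom}\\
e(X,Y)&\leq C\left(|X||Y|^{1-1/r}+|Y|\right)\label{edges}
\end{align}
for all $X,Y\subset V(G)$ and $1\leq j\leq r$.
\end{lemma}

\begin{proof}
Call $S$ \emph{poor} if $f(S)<q$. Every set of $h$ vertices contains a poor
set; otherwise we could map $A$ onto it and embed the vertices of $B$ greedily.
By averaging, in a set of at least $h$ vertices the proportion of poor $r$-sets
is at least $1/\binom hr$. Hence, if $p(Z)$ is the number of poor subsets of
$Z$, then for every $Z\subset V(G)$,
\[
|Z|^r\leq r^r\left(\binom{|Z|}r+1\right)\leq2r^r\binom hr\left(p(Z)+1\right).
\]
Let $\mathcal T$ be any family of $j$-tuples, and sum this inequality over the
sets $Z=X\cap\Gamma(T)$ with $T\in\mathcal T$. A poor set is counted at most
$q^r$ times, so with $C=2r^r\binom hrq^r$ we get
\[
\sum_{T\in\mathcal T}|X\cap\Gamma(T)|^r\leq C\left(|X|^r+|\mathcal T|\right).
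\]
Taking all $j$-tuples gives (\ref{mom}). Taking $j=1$ and $\mathcal T=Y$, we
obtain from H\"older's inequality that
$e(X,Y)\leq|Y|^{1-1/r}C^{1/r}(|X|^r+|Y|)^{1/r}$, which implies (\ref{edges}).
\end{proof}

\begin{lemma}\label{reduce}
Suppose that $\limsup_{n\to\infty}\spex(n,F)/n^{1-1/r}>b>0$. Then there is
$\varepsilon>0$ such that for infinitely many $n$ there are an $F$-free graph
$G$ of order $n$ and a set $U\subset V(G)$ with
\begin{equation}
\Delta(G)\leq2Cn^{1-1/r},\qquad|U|\geq\varepsilon n,\qquad
d(u)\geq bn^{1-1/r}\ \text{ for all }u\in U.\label{setting}
\end{equation}
\end{lemma}

\begin{proof}
For some $\eta>0$ and infinitely many $n$ there is an $F$-free graph $G_0$ on
an $n$-set $V$ with $\mu(G_0)\geq(b+\eta)n^{1-1/r}$. Let $X$ be the set of its
vertices of degree greater than $2Cn^{1-1/r}$. By (\ref{edges}),
\[
e(X,V)\leq C|X|n^{1-1/r}+Cn\leq e(X,V)/2+Cn.
\]
Thus at most $2Cn$ edges meet $X$. They form a graph of spectral radius at most
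$\sqrt{4Cn}$, which is $o(n^{1-1/r})$ since $r\geq3$. Deleting them leaves a
graph $G$ with $\Delta(G)\leq2Cn^{1-1/r}$ and
$\mu(G)\geq(b+\eta-o(1))n^{1-1/r}$.

Let $U$ be the set of vertices of degree at least $bn^{1-1/r}$ in $G$. Let $P$
be the adjacency matrix of $G$ with all rows outside $U$ replaced by zeros. The
row sum of $PP^{T}$ at $u\in U$ equals $e(\Gamma(u),U)$, so (\ref{edges}) gives
\[
\|P\|^2\leq2C^2n^{1-1/r}|U|^{1-1/r}+Cn.
\]
The adjacency matrix of the edges meeting $U$ is entrywise at most $P+P^{T}$,
and the other edges form a graph of maximum degree at most $bn^{1-1/r}$. Hence
\[
\mu(G)\leq bn^{1-1/r}+2\|P\|.
\]
It follows that $\|P\|\geq(\eta/2-o(1))n^{1-1/r}$, and so $|U|/n$ is bounded
away from zero for large $n$.
\end{proof}

In the next three lemmas, $G$ and $U$ run through a sequence supplied by Lemma
\ref{reduce}, $n$ is sufficiently large, and $c$ is a fixed number with
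$0<c<b^r$. Put $U_T=U\cap\Gamma(T)$ and
\[
M_j=\sum_{S\subset U}(f(S))_j=\sum_{T\text{ a }j\text{-tuple}}\binom{|U_T|}r.
\]
By (\ref{mom}), we have $M_j=O(n^r)$ for $j\leq r$. Since
$x^r\leq r^r((x)_r+1)$ for integers $x\geq0$, also
\begin{equation}
\sum_{S\subset U}f(S)^r=O(n^r).\label{rth}
\end{equation}

\begin{lemma}\label{growth}
Let $0\leq j\leq r-2$. If $T$ is a $j$-tuple and $Z\subset U_T$ satisfies
$|Z|\geq n^{1/r}\log n$, then
\begin{equation}
\sum_{S\subset Z}(f(S)-j)\geq c\,\frac{|Z|^r}{r!}.\label{local}
\end{equation}
Moreover,
\begin{equation}
M_{j+1}\geq cM_j-o(n^r).\label{ratio}
\end{equation}
Consequently, each of $M_0,\ldots,M_{r-1}$ is $\Theta(n^r)$.
\end{lemma}

\begin{proof}
Let $z_y=|Z\cap\Gamma(y)|$ for vertices $y$ outside $T$, and $z_y=0$ for $y$ in
$T$. The left side of (\ref{local}) equals $\sum_y\binom{z_y}r$, and
$\sum_yz_y\geq|Z|(bn^{1-1/r}-r)$. Write $x_+=\max\{x,0\}$. Since
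$r!\binom zr\geq(z-r)_+^r$, Jensen's inequality gives
\begin{align*}
r!\sum_y\binom{z_y}r&\geq n\left(|Z|\left(bn^{-1/r}-r/n\right)-r\right)_+^r\\
&=|Z|^r\left(b-rn^{1/r-1}-rn^{1/r}/|Z|\right)_+^r\geq c|Z|^r.
\end{align*}
This proves (\ref{local}). Next,
\[
M_{j+1}=\sum_{T\text{ a }j\text{-tuple}}\ \sum_{S\subset U_T}(f(S)-j).
\]
Every inner sum is nonnegative, and it is at least $c\binom{|U_T|}r$ when
$|U_T|\geq n^{1/r}\log n$. The remaining tuples contribute at most
$n^{j+1}\log^rn=o(n^r)$ to $M_j$, so (\ref{ratio}) follows. The last assertion
holds because $M_0=\binom{|U|}r=\Theta(n^r)$.
\end{proof}

Call a map $\varphi:A\to U$ \emph{good} if it is injective and
$f(\varphi(S))\geq m(S)$ for every $S\subset A$.

\begin{lemma}\label{few}
There are $o(n^h)$ good maps.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is good, that $\varphi(A)$ is independent, and that no
vertex of $G$ has $r+1$ neighbors in $\varphi(A)$. For each $S\subset A$ choose
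$m(S)$ common neighbors of $\varphi(S)$. The chosen vertices lie outside
$\varphi(A)$, and none is chosen for two different sets $S$. As every vertex of
$B$ has degree $r$, we obtain a copy of $F$, a contradiction.

Thus the image of every good map contains an edge or $r+1$ vertices with a
common neighbor. By (\ref{setting}), the number of such maps is
\[
O\left(n\Delta(G)\,n^{h-2}+n\Delta(G)^{r+1}n^{h-r-1}\right)=O(n^{h-1/r}),
\]
as required.
\end{proof}

The following lemma shows that good maps are rare even inside most of the much
smaller sets $U_T$.

\begin{lemma}\label{transfer}
Fix $1\leq j\leq r-1$ and $\beta>0$. Let $\mathcal T$ be a family of $j$-tuples
such that, for each $T\in\mathcal T$, at least $\beta|U_T|^h$ good maps have
their image in $U_T$. Then
\[
\sum_{T\in\mathcal T}|U_T|^r=o(n^r).
\]
\end{lemma}

\begin{proof}
For $S\subset A$, let $E_S$ be the set of injections $\psi:S\to U$ with
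$f(\psi(S))\geq m(S)$. A map $\varphi:A\to U$ is good precisely when
$\varphi|_S\in E_S$ for all $S$. By Lemma \ref{few} and Fact \ref{removal},
there is a family $\mathcal R$ of $o(n^r)$ $r$-subsets of $U$ such that the
image of every good map contains a member of $\mathcal R$.

A given $r$-set lies in the image of at most $h^r|U_T|^{h-r}$ maps $A\to U_T$.
Hence, for $T\in\mathcal T$, the set $U_T$ contains at least
$\beta h^{-r}|U_T|^r$ members of $\mathcal R$. Summing over $T$, and using
H\"older's inequality and (\ref{rth}), we find that
\[
\beta h^{-r}\sum_{T\in\mathcal T}|U_T|^r\leq\sum_{S\in\mathcal R}f(S)^j
\leq|\mathcal R|^{1-j/r}\Big(\sum_{S\subset U}f(S)^r\Big)^{j/r}=o(n^r),
\]
because $j<r$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th1}}

\begin{proof}[]
Assume that the bound fails. Choose $b$ and $c$ with $\lambda<c<b^r$ such that
Lemma \ref{reduce} applies, and take $G$ and $U$ from that lemma. Write
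$\pi=\pi(H_r(F))$, and let $j$ attain the minimum defining $\lambda$. Then
\[
\theta:=\frac{(t-r+1)(t-r+2)\cdots(t-r+j)}{c^{j}}<1-\pi.
\]
Fix $\theta'$ with $\theta<\theta'<1-\pi$.

Call $S\subset U$ \emph{heavy} if $f(S)\geq t$, and \emph{light} otherwise.
Every light set satisfies
\[
(f(S))_{r-1}\leq\theta c^j\,(f(S))_{r-1-j}.
\]
Indeed, the left side is zero if $f(S)<r-1$. Otherwise its last $j$ factors are
$f(S)-r+1+i\leq t-r+i$ for $i=1,\ldots,j$. Summing over the light sets and
applying (\ref{ratio}) $j$ times, we get
\begin{equation}
\sum_{S\text{ light}}(f(S))_{r-1}\leq\theta c^jM_{r-1-j}
\leq\theta M_{r-1}+o(n^r).\label{light}
\end{equation}

The left side of (\ref{light}) counts the pairs $(T,S)$ in which $T$ is an
$(r-1)$-tuple and $S$ is a light subset of $U_T$. Therefore the tuples $T$ for
which $U_T$ has more than $\theta'\binom{|U_T|}r$ light subsets contribute at
most $(\theta/\theta')M_{r-1}+o(n^r)$ to $M_{r-1}$. The tuples with
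$|U_T|<\log n$ contribute $o(n^r)$. Let $\mathcal T$ be the family of all other
$(r-1)$-tuples. By Lemma \ref{growth},
\begin{equation}
\sum_{T\in\mathcal T}|U_T|^r\geq(1-\theta/\theta')M_{r-1}-o(n^r)=\Omega(n^r).
\label{many}
\end{equation}

For $T\in\mathcal T$, the heavy sets have density at least $1-\theta'>\pi$ in
$U_T$. By Fact \ref{super}, there is a fixed $\beta>0$ such that at least
$\beta|U_T|^h$ injections $\varphi:A\to U_T$ send all edges of $H_r(F)$ to
heavy sets. Each such $\varphi$ is good. For if $S$ is an edge of $H_r(F)$,
then $f(\varphi(S))\geq t\geq m(S)$. If it is not, then $m(S)\leq r-1$, and the
$r-1$ vertices of $T$ are common neighbors of $\varphi(S)$.

Now (\ref{many}) contradicts Lemma \ref{transfer}. Finally, if $H_r(F)$ is
$r$-partite, then $\pi=0$ and $\lambda\leq t-r+1$, which gives (\ref{sharp}).
\end{proof}

\subsection{A lemma on weighted hypergraphs}

It is proved in \cite{KNRS10} that an $r$-graph whose density is bounded below
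on all large vertex sets contains many copies of every fixed linear $r$-graph.
For Theorem \ref{th2} we need a version with unbounded weights.

\begin{lemma}\label{weighted}
Let $H$ be an $r$-graph of order $h$ with a homomorphism to a linear $r$-graph,
and let $a,D>0$. There are $\rho,\beta>0$ such that the following holds for
every set $Z$ of sufficiently large size $N$. Suppose that a nonnegative
function $w$ on the $r$-subsets of $Z$ satisfies
\[
\sum_{S\subset Z}w(S)^2\leq DN^r
\]
and, for every $W\subset Z$ with $|W|\geq\rho N$,
\[
a|W|^r\leq\sum_{S\subset W}w(S)\leq D|W|^r.
\]
Then the $r$-graph $\mathcal G$ of the sets of positive weight contains at
least $\beta N^h$ labelled copies of $H$.
\end{lemma}

\begin{proof}
Let $H$ have a homomorphism to a linear $r$-graph $L$ of order $l\geq r$. Fix
an integer $s\geq\max\{r,3D(2r)^r/a\}$. By Ramsey's theorem, there is $R$ such
that every red-blue coloring of the $r$-subsets of an $R$-set has an entirely
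red $l$-set or an entirely blue $s$-set. Put
\[
\eta=\frac1{3\binom Rr},\qquad K=\frac{3D(2r)^r}{a\eta},\qquad
\gamma=\frac a{3\cdot2^rK}.
\]
Choose $\xi\leq\eta$ small enough for Fact \ref{weak}(B). Take $k_1$ from Fact
\ref{weak}(A), and set $\rho=1/(2k_1)$.

Apply Fact \ref{weak}(A) to $\mathcal G$, obtaining $k$ parts, and let
$\nu=\lfloor N/k\rfloor$. Then $\nu\geq\rho N$, and all parts have size between
$\nu$ and $2\nu$. Call a box \emph{overloaded} if its members of weight greater
than $K$ have total weight greater than $a\nu^r/3$. All sets of weight greater
than $K$ together weigh at most $DN^r/K$. So the number of overloaded boxes is
at most
\[
\frac{3D(2k)^r}{aK}=\eta\left(\frac kr\right)^r\leq\eta\binom kr.
\]
Among $R$ randomly chosen parts, the expected number of boxes that are
overloaded or not $\xi$-regular is therefore at most $2\eta\binom Rr<1$. Fix
$R$ parts with no such box. Color a box of these parts red if its density is at
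least $\gamma$, and blue otherwise.

Suppose that some $s$ of the parts have only blue boxes, and let $W$ be their
union. An $r$-subset of $W$ that is in no box lies in a union of $r-1$ of these
parts. Hence such sets have total weight at most
\[
s^{r-1}D(2r\nu)^r\leq a(s\nu)^r/3.
\]
There are fewer than $s^r$ boxes in $W$, and each has weight at most
\[
a\nu^r/3+K\gamma(2\nu)^r=2a\nu^r/3.
\]
So the total weight in $W$ is less than $a(s\nu)^r\leq a|W|^r$, contrary to the
hypothesis.

Thus some $l$ parts have only red boxes. By Fact \ref{weak}(B), a random map
$V(L)\to Z$ is a homomorphism to $\mathcal G$ with probability at least
$\beta_0=\frac12\gamma^{e(L)}\rho^l$. If we duplicate a vertex of an $r$-graph,
then by the Cauchy--Schwarz inequality the new probability is at least the
square of the old one. Since $H$ is contained in an $r$-graph obtained from $L$
by at most $h$ duplications, there are at least $\beta_0^{2^h}N^h$
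homomorphisms from $H$ to $\mathcal G$. Only $O(N^{h-1})$ of them are not
injective, so we may take $\beta=\beta_0^{2^h}/2$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th2}}

\begin{proof}[]
Assume that (\ref{sharp}) fails. Choose $b$ and $c$ with $t-r+1<c<b^r$ such
that Lemma \ref{reduce} applies, and take $G$ and $U$ from that lemma.

For $\delta>0$, let $\mathcal T$ be the family of $(r-2)$-tuples $T$ with
$|U_T|\geq\delta n^{2/r}$. The other $(r-2)$-tuples contribute at most
$\delta^rn^r$ to $M_{r-2}$. By Lemma \ref{growth}, we can fix $\delta$ so small
that
\begin{equation}
\sum_{T\in\mathcal T}|U_T|^r=\Omega(n^r).\label{many2}
\end{equation}
Take $\rho$ and $\beta$ from Lemma \ref{weighted} for
\[
H=H_{r-1}(F),\qquad a=\frac{c-(t-r+1)}{r!},\qquad D=2C(1+\delta^{-r}).
\]

Let $T\in\mathcal T$. We check the hypotheses of that lemma for $Z=U_T$ and
\[
w(S)=\max\{f(S)-t+1,0\}.
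\]
Since $w(S)^2\leq(f(S))_2+f(S)$ and $n^2\leq\delta^{-r}|Z|^r$, inequality
(\ref{mom}) gives
\[
\sum_{S\subset Z}w(S)^2\leq2C\left(|Z|^r+n^2\right)\leq D|Z|^r.
\]
Now let $W\subset Z$ and $|W|\geq\rho|Z|$. Then
$|W|\geq\rho\delta n^{2/r}\geq n^{1/r}\log n$. By (\ref{mom}),
\[
\sum_{S\subset W}w(S)\leq C\left(|W|^r+n\right)\leq D|W|^r,
\]
and by (\ref{local}) with $j=r-2$,
\[
\sum_{S\subset W}w(S)\geq\sum_{S\subset W}(f(S)-r+2)-(t-r+1)\binom{|W|}r
\geq a|W|^r.
\]

Lemma \ref{weighted} therefore gives at least $\beta|U_T|^h$ injections
$\varphi:A\to U_T$ such that $f(\varphi(S))\geq t$ for every edge $S$ of
$H_{r-1}(F)$. Every other $S\subset A$ has $m(S)\leq r-2$, and the vertices of
$T$ are common neighbors of $\varphi(S)$. So all these injections are good, and
(\ref{many2}) contradicts Lemma \ref{transfer}.
\end{proof}

\section{Two problems}

We know no graph for which the factor $1-\pi(H_r(F))$ in Theorem \ref{th1} is
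needed.

\begin{problem}
Let $t\geq r\geq3$. Does (\ref{sharp}) hold for every $r$-bounded bipartite
graph $F$ with $K_{r,t+1}\nsubseteq F$?
\end{problem}

A positive answer for $r=t=3$ would give the asymptotics of $\spex(n,F)$ and
$\ex(n,F)$ for all $3$-bounded graphs that contain $K_{3,3}$ but not $K_{3,4}$.
A small case not covered here is that in which $H_3(F)$ consists of three
triples on four vertices. We cannot decide even the following weaker question.

\begin{problem}
Let $t\geq r\geq3$. Is $\limsup_{n\to\infty}\spex(n,F)/n^{1-1/r}$ bounded in
terms of $r$ and $t$ alone, as $F$ ranges over the $r$-bounded bipartite graphs
with $K_{r,t+1}\nsubseteq F$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKS03} N. Alon, M. Krivelevich and B. Sudakov, Tur\'an numbers of
bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab.
Comput.} \textbf{12} (2003), 477--494.

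\bibitem{ARS99} N. Alon, L. R\'onyai and T. Szab\'o, Norm-graphs: variations
and applications, \emph{J. Combin. Theory Ser. B} \textbf{76} (1999), 280--290.

\bibitem{BaGu09} L. Babai and B. Guiduli, Spectral extrema for graphs: the
Zarankiewicz problem, \emph{Electron. J. Combin.} \textbf{16} (2009), R123.

\bibitem{Bro66} W. G. Brown, On graphs that do not contain a Thomsen graph,
\emph{Canad. Math. Bull.} \textbf{9} (1966), 281--285.

\bibitem{BDT24} J. Byrne, D. N. Desai and M. Tait, A general theorem in
spectral extremal graph theory, arXiv:2401.07266.

\bibitem{deC83} D. de Caen, Extension of a theorem of Moon and Moser on
complete subgraphs, \emph{Ars Combin.} \textbf{16} (1983), 5--10.

\bibitem{CZZ26} D. Cai, J. Zeng and X.-D. Zhang, Sharp bounds for Guiduli-type
hereditary spectral problems, arXiv:2606.08913.

\bibitem{CDT23} S. Cioab\u a, D. N. Desai and M. Tait, A spectral
Erd\H os-S\'os theorem, \emph{SIAM J. Discrete Math.} \textbf{37} (2023).

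\bibitem{CDT24} S. Cioab\u a, D. N. Desai and M. Tait, The spectral even cycle
problem, \emph{Combinatorial Theory} \textbf{4} (2024).

\bibitem{CJL21} D. Conlon, O. Janzer and J. Lee, More on the extremal number of
subdivisions, \emph{Combinatorica} \textbf{41} (2021); arXiv:1903.10631.

\bibitem{CoLe21} D. Conlon and J. Lee, On the extremal number of subdivisions,
\emph{Int. Math. Res. Not.} (2021); arXiv:1807.05008.

\bibitem{Erd64} P. Erd\H os, On extremal problems of graphs and generalized
graphs, \emph{Israel J. Math.} \textbf{2} (1964), 183--190.

\bibitem{ErSi83} P. Erd\H os and M. Simonovits, Supersaturated graphs and
hypergraphs, \emph{Combinatorica} \textbf{3} (1983), 181--192.

\bibitem{Fur91} Z. F\"uredi, On a Tur\'an type problem of Erd\H os,
\emph{Combinatorica} \textbf{11} (1991), 75--79.

\bibitem{Fur96} Z. F\"uredi, An upper bound on Zarankiewicz' problem,
\emph{Combin. Probab. Comput.} \textbf{5} (1996), 29--33.

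\bibitem{Gow07} W. T. Gowers, Hypergraph regularity and the multidimensional
Szemer\'edi theorem, \emph{Ann. of Math.} \textbf{166} (2007), 897--946.

\bibitem{Jan19} O. Janzer, Improved bounds for the extremal number of
subdivisions, \emph{Electron. J. Combin.} \textbf{26} (2019); arXiv:1809.00468.

\bibitem{KNRS10} Y. Kohayakawa, B. Nagle, V. R\"odl and M. Schacht, Weak
hypergraph regularity and linear hypergraphs, \emph{J. Combin. Theory Ser. B}
\textbf{100} (2010), 151--160.

\bibitem{KLSWZ26} P. Kuang, F. Liu, S. Sun, Y. Wang and J. Zeng, Tight bound
for Nikiforov's spectral even-cycle conjecture, arXiv:2606.06987.

\bibitem{NRS06} B. Nagle, V. R\"odl and M. Schacht, The counting lemma for
regular $k$-uniform hypergraphs, \emph{Random Structures Algorithms}
\textbf{28} (2006), 113--179.

\bibitem{Nik09} V. Nikiforov, A spectral Erd\H os-Stone-Bollob\'as theorem,
\emph{Combin. Probab. Comput.} \textbf{18} (2009), 455--458.

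\bibitem{Nik10z} V. Nikiforov, A contribution to the Zarankiewicz problem,
\emph{Linear Algebra Appl.} \textbf{432} (2010), 1405--1411.

\bibitem{Nik10} V. Nikiforov, The spectral radius of graphs without paths and
cycles of specified length, \emph{Linear Algebra Appl.} \textbf{432} (2010),
2243--2256.

\bibitem{RoSk06} V. R\"odl and J. Skokan, Applications of the regularity lemma
for uniform hypergraphs, \emph{Random Structures Algorithms} \textbf{28}
(2006), 180--194.

\bibitem{SuTo20} B. Sudakov and I. Tomon, Tur\'an number of bipartite graphs
with no $K_{t,t}$, \emph{Proc. Amer. Math. Soc.} \textbf{148} (2020);
arXiv:1910.11048.

\bibitem{Tao06} T. Tao, A variant of the hypergraph removal lemma,
\emph{J. Combin. Theory Ser. A} \textbf{113} (2006), 1257--1280.

\end{thebibliography}

\end{document}
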